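\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Gorenstein quotients of quadratic complete intersections]{Short proofs on Gorenstein quotients of quadratic complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, valid over every field, of the theorem of Migliore and Nagel on the Hilbert functions of artinian Gorenstein algebras that have codimension $r$, socle degree $r-1$ and a regular sequence of $r$ quadrics among their relations. We also reprove their injectivity theorem, with a better bound and without generic initial ideals.
\end{abstract}

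\maketitle

\section{Introduction}

Gorenstein quotients of complete intersections of quadrics arise in the Cayley--Bacharach conjectures of Eisenbud, Green and Harris \cite{EGH}. Let $R=k[x_1,\dots,x_r]$, and let $A=R/I$ be such a quotient, with $h$-vector $(1,r,h_2,\dots,h_e)$. The socle degree $e$ is at most $r$, and only the complete intersection itself has $e=r$. What happens when $e=r-1$?

The answer is the main theorem of Migliore and Nagel \cite[Theorem 3.1]{MN}. Exactly three values of $h_2$ occur. The smallest characterizes the algebras presented by quadrics and determines the Hilbert function. The other two do not determine it once $r\geq 7$. Mastroeni, Schenck and Stillman \cite{MSS} start from this theorem to obtain a Pfaffian description of the algebras presented by quadrics with $e=r-1$. Licci ideals containing a regular sequence of quadrics are studied in \cite{HPU} and \cite{MMM}. A proof of the Eisenbud--Green--Harris conjecture in characteristic zero has been announced in \cite{OAI}. We use none of these results.

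Our first goal is a short proof of the whole theorem (Theorem \ref{main}). The proof in \cite{MN} links twice and follows free resolutions through two mapping cones. It then uses Kunz's theorem \cite{Kunz} that an almost complete intersection is not Gorenstein. Its examples come from an induction through further links, split according to the parity of $r$, and from a Lefschetz theorem for monomial complete intersections. We need no resolutions and no linkage formulas. The restrictions are read off from a single equation $Lf=qg$ between multiples of two non-zerodivisors. Kunz's theorem is replaced by the fact that $3$ does not divide $2^r$. All the examples are obtained by adjoining a square root of a quadric (Proposition \ref{plus}), which also removes the assumption on the characteristic made in \cite{MN}.

The ingredients have precedents. The auxiliary algebra $C$ in our proof is the one that Migliore and Nagel reach by their second link, and the ideas of bounding its socle degree and of using tensor products are theirs. The isomorphism \eqref{swap} is an elementary case of a standard isomorphism in liaison \cite{PS}, which Huneke, Polini and Ulrich use to count generators in \cite[Proposition 5.1]{HPU}. The divisibility argument is an instance of the restrictions that exact zero divisors place on Hilbert series \cite{KSV}. The algebra in Proposition \ref{plus} is a cohomological blow-up in the sense of \cite{IMMSW}.

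Our second goal concerns the other theorem of \cite{MN}. It states that, in characteristic zero, a general linear form is injective on $A_1$ if $A$ is presented by quadrics, $h_2=r$, $e\geq4$ and $r<4e-6$ \cite[Theorem 5.13]{MN}. Injectivity can fail for Gorenstein algebras presented by quadrics in general, as Gondim and Zappal\`a showed \cite{GZ}. The proof in \cite{MN} is a case analysis of generic initial ideals, combined with the growth theorems of Macaulay and Gotzmann and the Crystallization Principle. In Section \ref{injectivity} we replace all of this by one filtration, and obtain the conclusion for $r<5e-10$ (Theorem \ref{inj}). The key step is to differentiate a kernel, a classical device that Bricalli, Favale and Pirola call the ker-coker principle \cite{BFP}.

\section{Basic facts and a construction}

All algebras are standard graded over a field $k$, and all quotients are graded. We write $H_G$ for the Hilbert series of $G$. The \emph{codimension} of an artinian algebra $G$ is $\dim G_1$, and its \emph{socle degree} is the largest $j$ with $G_j\neq0$.

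We use the following textbook facts (see \cite[Chapter 21]{E}). Let $B$ be an artinian Gorenstein algebra of socle degree $s$.
\begin{itemize}
\item The pairings $B_i\times B_{s-i}\to B_s$ are perfect. Every nonzero ideal $J$ contains $B_s$, and $0:(0:J)=J$.
\item If $0\neq f\in B_d$, then $B/(0:f)\cong fB(d)$ is Gorenstein of socle degree $s-d$. Every Gorenstein quotient of $B$ has this form.
\end{itemize}
A complete intersection of $n$ quadrics in $n$ variables is Gorenstein, with Hilbert series $(1+t)^n$. A tensor product of artinian Gorenstein algebras is Gorenstein, and its Hilbert series is the product of those of the factors.

\begin{definition}
An artinian algebra of codimension $n$ has \emph{property} (Q) if it is a quotient of a complete intersection of $n$ quadrics in $n$ variables.
\end{definition}

Property (Q) clearly passes to tensor products. The next observation is well known.

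\begin{lemma}\label{bound}
Let $k$ be infinite, and let $G$ be a quotient of an algebra with property {\rm (Q)}. If $G$ has codimension $n$, then its socle degree is at most $n$. If equality holds, then $G$ is a complete intersection of $n$ quadrics.
\end{lemma}

\begin{proof}
Factor out the linear forms that vanish in $G$. The given quadrics still generate an artinian ideal in the remaining $n$ variables, so $n$ general linear combinations of them form a regular sequence. This complete intersection maps onto $G$. It has socle degree $n$, and its proper quotients vanish in degree $n$.
\end{proof}

\begin{proposition}\label{plus}
Let $C$ be a Gorenstein algebra with property {\rm (Q)}, of socle degree $r-3$ and codimension at most $r-1$. Then there is a Gorenstein algebra $C^+$ with property {\rm (Q)}, of codimension $r$ and socle degree $r-1$, such that
\[
H_{C^+}=(1+t)^{r-1}+tH_C.
\]
In particular, $\dim C^+_2=\binom{r-1}{2}+\dim C_1$.
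\end{proposition}

\begin{proof}
Adjoining variables and their squares if necessary, write $C$ as a quotient of a complete intersection $D$ of $r-1$ quadrics in $r-1$ variables. Then $C=D/(0:q)$ with $q\in D_2$. The algebra
\[
B=D[z]/(z^2-q)=D\oplus Dz
\]
is a complete intersection of $r$ quadrics. Since $z(a+bz)=bq+az$, we have $0:_Bz=(0:_Dq)z$. Hence $C^+=B/(0:z)=D\oplus Cz$ has the required properties.
\end{proof}

\begin{example}\label{blocks}
Put $K=k[x]/(x^2)$, and for $n\geq2$ put
\[
\Gamma_n=k[x_1,\dots,x_n]/(x_ix_j,\ x_i^2-x_j^2 \mid i<j).
\]
Then $\Gamma_n$ is Gorenstein with $h$-vector $(1,n,1)$. It has property (Q), because the $n$ quadrics $x_1x_2,\ x_1^2-x_2^2,\dots,x_1^2-x_n^2$ vanish simultaneously only at the origin, over any extension of $k$. We obtain four Gorenstein algebras of socle degree $4$ with property (Q):
\[
\begin{array}{ll@{\qquad\qquad}ll}
\Gamma_2^+: & (1,5,8,5,1), & \Gamma_2\otimes\Gamma_4: & (1,6,10,6,1),\\[2pt]
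\Gamma_3^+: & (1,5,9,5,1), & \Gamma_3\otimes\Gamma_3: & (1,6,11,6,1).
\end{array}
\]
\end{example}

\section{Socle degree $r-1$}

The following is \cite[Theorem 3.1]{MN}, with no restriction on the characteristic in part (d).

\begin{theorem}\label{main}
Let $k$ be any field and let $r\geq5$. Let $A=R/I$ be an artinian Gorenstein algebra of socle degree $r-1$, where $I$ contains a regular sequence of $r$ quadrics and no linear form. Write $h_j=\dim A_j$ and $\alpha=\binom r2-h_2$.
\begin{itemize}
\item[(a)] We have $\alpha\in\{0,1,2\}$, and each of these values occurs.
\item[(b)] If $I$ is generated by quadrics, then $\alpha=2$.
\item[(c)] If $\alpha=2$, then $I$ is generated by quadrics and
\[
h_j=\binom{r-1}{j}+\binom{r-3}{j-1}\quad\text{for all } j.
\]
\item[(d)] If $r\geq7$, then at least two Hilbert functions occur with $\alpha=1$, and at least two occur with $\alpha=0$.
\end{itemize}
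\end{theorem}

\begin{proof}
We begin with the restrictions on $A$. These are unaffected by field extension, so we may take $k$ infinite. Let $\mathfrak c\subset I$ be generated by a regular sequence of $r$ quadrics, and put $B=R/\mathfrak c$. Then $\alpha=\dim(I/\mathfrak c)_2$. The socle degrees of $A$ and $B$ differ by one, so $I/\mathfrak c=0:_BL$ for a nonzero linear form $L$.

The image of $\mathfrak c$ in $R/(L)$ is artinian. Hence $\mathfrak c_2$ has a basis $q_1,\dots,q_{r-1},q$ such that $L,q_1,\dots,q_{r-1}$ is a regular sequence. Both $L$ and $q$ are then non-zerodivisors on $S=R/(q_1,\dots,q_{r-1})$. We have $S/qS=B$, while $D=S/LS$ is a complete intersection of $r-1$ quadrics in $r-1$ variables.

Consider the equation $Lf=qg$ in $S$. It matches the elements $f\in(qS:L)$ bijectively and $S$-linearly with the elements $g\in(LS:q)$. It lowers degrees by one, and it matches $f=qu$ with $g=Lu$. Therefore
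\begin{equation}\label{swap}
I/\mathfrak c\cong N(-1),\qquad\text{where } N=0:_Dq.
\end{equation}
In particular $\dim N_1=\alpha$. Also $N_0=0$, because $I_1=0$. So $q\neq0$ in $D$, and $C=D/N$ has socle degree $r-3$.

The algebra $C'=D/N_1D$ has codimension $r-1-\alpha$ and maps onto $C$. Lemma \ref{bound} gives $r-3\leq r-1-\alpha$, that is, $\alpha\leq2$. This is the first assertion of (a).

If $\alpha=2$, the same lemma shows that $C'$ is a complete intersection of $r-3$ quadrics. Its quotient $C$ is nonzero in degree $r-3$, so $C=C'$. Thus $N$ is generated by linear forms, and by \eqref{swap} the ideal $I$ is generated by quadrics. Moreover, \eqref{swap} gives
\[
H_A=H_B-t(H_D-H_C)=(1+t)^{r-1}+t(1+t)^{r-3}.
\]
This proves (c).

For (b), let $I$ be generated by quadrics. Since $I\neq\mathfrak c$, we have $\alpha\neq0$. Suppose that $\alpha=1$. Then $0:_BL=QB$ for a quadric $Q$, and hence $0:_BQ=LB$. So $LB\cong A(-1)$ and $QB\cong(B/LB)(-2)$, which gives
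\[
H_{B/LB}+tH_A=H_B=H_A+t^2H_{B/LB}.
\]
It follows that $H_A=(1+t)H_{B/LB}$ and $H_B=(1+t+t^2)H_{B/LB}$. Setting $t=1$ shows that $3$ divides $2^r$, a contradiction.

It remains to give the examples, now over an arbitrary field. By Proposition \ref{plus}, a Gorenstein algebra $C$ with property (Q), socle degree $r-3$ and codimension $r-1-\alpha$ yields an algebra $A=C^+$ with the given value of $\alpha\geq0$. Different Hilbert functions for $C$ yield different ones for $A$. For (a), take
\[
C=\Gamma_{4-\alpha}\otimes K^{\otimes(r-5)},\qquad\alpha=0,1,2.
\]
For (d), take $C=G\otimes K^{\otimes(r-7)}$, where $G$ is one of the four algebras listed in Example \ref{blocks}. The two of codimension $5$ give $\alpha=1$, and the two of codimension $6$ give $\alpha=0$. In each pair the Hilbert series $H_C=(1+t)^{r-7}H_G$ differ.
\end{proof}

\section{Injectivity when $h_2=r$}\label{injectivity}

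In this section $k$ has characteristic zero. Given an artinian algebra $A$, we choose $L\in A_1$ so that, for every $j$, multiplication by $L^j$ on $A$ has the largest rank attained by the $j$-th power of a linear form. A general linear form has this property. The following lemma takes the place of the strong stability of generic initial ideals.

\begin{lemma}\label{derivative}
For every $j\geq0$ we have $(0:L^j)\,A_j\subseteq LA$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $L^jf=0$ and $M\in A_1$. Choose $v_1,\dots,v_\rho\in A$ such that the $L^jv_i$ form a basis of $L^jA$. The $\rho+1$ vectors
\[
(L+tM)^jv_1,\ \dots,\ (L+tM)^jv_\rho,\quad t^{-1}(L+tM)^jf
\]
are polynomial in $t$. By the choice of $L$, they are linearly dependent for all $t\neq0$, and hence also for $t=0$. This says that $jL^{j-1}Mf=L^jg$ for some $g\in A$. So $L^{j-1}$ annihilates $jMf-Lg$. By induction $(jMf-Lg)A_{j-1}\subseteq LA$, whence $fMA_{j-1}\subseteq LA$. Since $M$ was arbitrary, the claim follows.
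\end{proof}

An artinian algebra presented by quadrics has property (Q), since $k$ is infinite. Also $4e-6\leq5e-10$ for $e\geq4$. Thus the next result contains \cite[Theorem 5.13]{MN}.

\begin{theorem}\label{inj}
Let $A$ be a Gorenstein algebra with property {\rm (Q)}, of codimension $r$ and socle degree $e\geq4$. If $h_2=r$ and $r<5e-10$, then multiplication by a general linear form is an isomorphism $A_1\to A_2$.
\end{theorem}

\begin{proof}
Put $\bar A=A/LA$ and $s=e-1\geq3$. Suppose that $\times L:A_1\to A_2$ has a kernel of dimension $d>0$. Then $\dim\bar A_2=d$ because $h_1=h_2$, and $\dim\bar A_s=d$ by duality. Choose a nonzero linear functional $\lambda$ on $\bar A_s$, extended by zero in the other degrees. The quotient $G=\bar A/\{f\mid\lambda(f\bar A)=0\}$ is Gorenstein of socle degree $s$. Write $g_i=\dim G_i$.

Consider the filtration
\[
A_s\supseteq LA_{s-1}\supseteq\dots\supseteq L^sA_0\supseteq0.
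\]
Its factor $L^{s-i}A_i/L^{s-i+1}A_{i-1}$ is isomorphic to $A_i/W_i$, where $W_i=LA_{i-1}+(0:L^{s-i})_i$. By Lemma \ref{derivative}, the image of $W_i$ in $G_i$ annihilates $G_{s-i}$, so it is zero. Hence $\dim A_i/W_i\geq g_i$. The top factor is $\bar A_s$, and we conclude that
\begin{equation}\label{sum}
r=\dim A_s\geq d+g_0+g_1+\dots+g_{s-1}.
\end{equation}

Now let $1\leq i\leq s-1$ and $0\neq f\in G_{i-1}$. The algebra $G/(0:f)$ has socle degree $s-i+1$ and codimension $\dim fG_1\leq g_i$. So $g_i\geq s-i+1$ by Lemma \ref{bound}. Thus $g_{s-1}=g_1\geq s$, and $g_i\geq3$ for $2\leq i\leq s-2$. In particular $d=\dim\bar A_2\geq g_2\geq3$. Then \eqref{sum} gives
\[
r\geq3+1+2s+3(s-3)=5e-10,
\]
contrary to the hypothesis.
\end{proof}

\end{document}
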